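\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\AL}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Thick point modules and Nichols algebras of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
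Greenfeld, Vendramin and Venkatesh proposed thick point modules as a tool for showing that Nichols algebras over non-abelian groups are large. We carry out this proposal for the dihedral rack of order five and for the affine plane of order three, with the constant cocycle $-1$. We construct explicit thick point modules over their Nichols algebras in every characteristic, so these algebras are infinite-dimensional over every field.

The modules also control the structure of the two algebras. We prove that their growth is of type $\exp(\sqrt n)$ and that, over an algebraically closed field, they are prime, semiprimitive and separated by their thick point modules. Thick point modules and infinite Gelfand--Kirillov dimension follow for every Nichols algebra whose braiding contains one of these two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nichols algebras}
Let $K$ be a field, $X$ a finite rack and $q$ a $2$-cocycle of $X$. The vector space $V$ with basis $(x_a)_{a\in X}$ is braided by $c(x_a\otimes x_b)=q_{a,b}\,x_{a\triangleright b}\otimes x_a$. Its \emph{Nichols algebra} is
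\[
\B(X,q)=T(V)\Big/\bigoplus_{n\geq2}\ker\Sym_n,
\]
where $\Sym_n$ is the quantum symmetrizer. The size of these algebras governs the classification of pointed Hopf algebras over non-abelian groups \cite{AG2003,HS}. The hardest case is that of an indecomposable rack, for which there is no Weyl groupoid to work with.

In characteristic zero, the finite-dimensional examples are now classified for racks of prime size \cite{HMV} and over solvable groups \cite{AHV}. The Nichols algebras of transpositions in $\mathbb S_n$ are infinite-dimensional for $n\geq6$ \cite{AAHLRV}, and so are the Fomin--Kirillov algebras \cite{AAHLRV,Zhang}. The arguments in \cite{HMV,AHV,AAHLRV} reduce modulo a prime adapted to the rack. They leave two matters open. First, they say nothing about the other positive characteristics, where dimensions can drop and new finite-dimensional examples do occur \cite{HLV}. Second, they do not describe the infinite-dimensional algebras that they detect: one learns neither their growth nor their representations. This is so even for the dihedral group of order ten, whose Nichols algebra goes back to \cite{AG1999,MS}.

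\subsection{Noncommutative projective geometry}
A \emph{thick point module of width $w$} over a connected graded algebra is a graded module, generated in degree zero, with Hilbert series $w/(1-t)$. For $w=1$ these are the point modules of \cite{ATV}; for the role of larger widths see \cite{Chan}. The space of truncated modules with Hilbert polynomial $w+wt+\cdots+wt^d$ is denoted $\Gamma_{w,d}$. An algebra with a thick point module is infinite-dimensional, for a reason that can be checked directly.

The study of point modules of Nichols algebras was proposed in \cite{An2004} and pursued in \cite{ABFF,GMSW,GVV}. Over non-abelian groups the results of \cite{GMSW,GVV} are negative. For instance, for the cocycle $-1$ one has $\Gamma_{1,2}=\emptyset$ for all braided racks and, in characteristic zero, for all affine racks of prime order \cite[Proposition 1.2 and Theorem 1.3]{GVV}. Following an idea of J.~J.~Zhang, Greenfeld, Vendramin and Venkatesh therefore suggested passing to thick point modules \cite[Section 7]{GVV}, and they computed $\Gamma_{2,d}$ for the $12$-dimensional Fomin--Kirillov algebra. As far as we know, no thick point module has been found over any algebra $\B(X,-1)$ with $X$ indecomposable.

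\subsection{Main results}
We consider the racks $\Aff(5,4)$ and $\Aff(9,-1)$. These are the groups $\FF_5$ and $\FF_3^2$ with the operation $a\triangleright b=2a-b$. The first is the class of reflections of a regular pentagon. The second is braided. Both are indecomposable, and both are covered by the negative results just quoted.

\begin{thm}\label{thm:points}
Let $X$ be $\Aff(5,4)$ or $\Aff(9,-1)$, and let $K$ be a field of any characteristic. In the first case assume that $t^2+t-1$ has a root in $K$. Then $\B(X,-1)$ has a thick point module of width $|X|$. In particular, $\Gamma_{|X|,d}(\B(X,-1))\neq\emptyset$ for all $d$.
\end{thm}

Hilbert series do not change under field extensions, so both algebras are infinite-dimensional over every field. In characteristic zero this consequence is contained in \cite{HMV,AHV}. In positive characteristic prime to $|X|$ it appears to be new. The modules give much more precise information.

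\begin{thm}\label{thm:growth}
Let $X$ be $\Aff(5,4)$ or $\Aff(9,-1)$ and let $K$ be any field. There are constants $C_1,C_2>0$ such that, for all large $n$,
\[
e^{C_1\sqrt n}\ \leq\ \sum_{i=0}^n\dim_K\B(X,-1)_i\ \leq\ e^{C_2\sqrt n}.
\]
Thus $\B(X,-1)$ has intermediate growth.
\end{thm}

The next result says that the thick points see the whole algebra.

\begin{thm}\label{thm:separate}
Let $X$ be $\Aff(5,4)$ or $\Aff(9,-1)$ and let $K$ be algebraically closed.
\begin{enumerate}
\item $\B(X,-1)$ has simple modules of dimension $(4|X|-2)^k$ for every $k\geq1$.
\item Every non-zero element of $\B(X,-1)$ acts non-trivially on one of these simple modules, and on some thick point module.
\item $\B(X,-1)$ is prime and semiprimitive, and satisfies no polynomial identity.
\end{enumerate}
\end{thm}

Thick point modules pass from a subrack to the whole rack. This gives a criterion which is valid in all characteristics.

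\begin{cor}\label{cor:large}
Let $K$ be algebraically closed, and let $\B$ be one of the following.
\begin{enumerate}
\item The algebra $\B(Y,q)$, where the finite rack $Y$ has a subrack isomorphic to $\Aff(5,4)$ or $\Aff(9,-1)$ on which $q\equiv-1$.
\item The Nichols algebra of a finite-dimensional Yetter--Drinfeld module $W$ over a group containing involutions $s,t$ such that $st$ has order five and $-1$ is an eigenvalue of $s$ on $W_s$.
\end{enumerate}
Then $\B$ has a thick point module of width $5$ or $9$ and simple modules of unbounded finite dimension. Its growth is at least $e^{C\sqrt n}$ for some $C>0$, so its Gelfand--Kirillov dimension is infinite.
\end{cor}

The Fomin--Kirillov algebras themselves are not covered, because transpositions contain neither rack. We do not know whether they have thick point modules.

The main obstacle to Theorem \ref{thm:points} is that the defining relations of $\B(X,-1)$ are unknown. We never compute them. Instead we equip the module with lowering operators, as for a module over a Drinfeld double \cite{PV}. A relation of least degree that acts non-trivially must then commute with these operators up to a group element, and a count of supports shows that this is impossible.

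Our module plays the role of an evaluation representation of a quantum affine algebra \cite{Jimbo,CP}, and the proofs of Theorems \ref{thm:growth} and \ref{thm:separate} adapt three ideas from that setting. These are the rationality of $R$-matrices \cite{KS}, the description of an algebra by $R$-symmetric tensors \cite{Negut}, and the recovery of local operators from a monodromy matrix \cite{MT}. The formulas for the module were suggested by the Gaussian braid group representations of \cite{GJ} and by an analogy with semisimplified quantum supergroups; compare \cite{CL}. None of these results is used in the proofs.

\medskip

\emph{Conventions.} Algebras are associative and unital, and modules are left modules. We use Sweedler's notation. The $G$-degree of an element $m$ of a Yetter--Drinfeld module over a group $G$ is written $|m|$. Formulas involving $|m|$ are extended by linearity.

\section{Two racks and their Nichols algebras}

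Until the end of Section \ref{sec:growth}, either $p=5$ and $A=\FF_5$, or $p=3$ and $A=\FF_3^2$. We write $a\cdot b\in\FF_p$ for the standard scalar product on $A$, and $X$ for the rack $A$ with $a\triangleright b=2a-b$. For $\eta=\pm1$ put
\[
D_\eta=\{d\in A\ |\ d\cdot d=\eta\}.
\]

\begin{lem}\label{lem:D}
The following hold.
\begin{enumerate}
\item $A\setminus\{0\}$ is the disjoint union of $D_1$ and $D_{-1}$. Each of these sets has $(|A|-1)/2$ elements and spans $A$.
\item If $d,d'\in D_\eta$ and $d'\neq\pm d$, then $d\cdot d'=0$.
\item If $D_\eta+t\subseteq D_{\eta'}$, then $t=0$ and $\eta=\eta'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=5$ we have $D_1=\{\pm1\}$ and $D_{-1}=\{\pm2\}$. For $p=3$ we have $D_1=\{\pm(1,0),\pm(0,1)\}$ and $D_{-1}=\{\pm(1,1),\pm(1,-1)\}$. This gives (1) and (2). In (3) the inclusion is an equality. Summing the elements on both sides gives $|D_\eta|\,t=0$, and $|D_\eta|$ is prime to $p$.
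\end{proof}

Let $G$ be the group of order $2|A|$ consisting of the maps $s_a\colon t\mapsto2a-t$ and $r_d\colon t\mapsto t+2d$ of $A$. Then $s_as_b=r_{a-b}$ and $s_ar_d=s_{a-d}$. The braided vector space $V$ of $(X,-1)$ is the Yetter--Drinfeld module over $G$ with
\[
|x_a|=s_a,\qquad s_a\cdot x_b=-x_{2a-b},\qquad r_d\cdot x_b=x_{b+2d}.
\]
Put $J_n=\ker\Sym_n$, $J=\bigoplus_nJ_n$ and $\B=T(V)/J$. The bosonizations $T=T(V)\#KG$ and $H=\B\#KG$ are graded Hopf algebras, with
\[
\Delta(x_a)=x_a\otimes1+s_a\otimes x_a,\qquad \Delta(g)=g\otimes g\quad(g\in G).
\]
We use the following standard facts; see \cite{HS}. The space $J$ is an ideal, a coideal and a Yetter--Drinfeld submodule of $T(V)$, and $J_1=0$. The component of the iterated braided coproduct of $T(V)$ in degree $(1,\dots,1)$ is $\Sym_n$. Hence the maps $\Sym_n$ embed the coalgebra $\B$ in the tensor coalgebra of $V$, whose coproduct is deconcatenation. In particular, the component $\Delta_{1,n-1}$ of the coproduct of $H$ is injective on $H_n$ for $n\geq1$.

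Give $V^{\otimes n}$ the bilinear form for which the monomials are orthonormal, and let $\rev$ be the linear map which reverses monomials.

\begin{lem}\label{lem:rev}
We have $\im\Sym_n=(\rev J_n)^\perp$.
\end{lem}

\begin{proof}
Let $c_i$ be the braiding in positions $i,i+1$. It is a signed permutation matrix, so $c_i^T=c_i^{-1}$. From $c^{-1}(x_a\otimes x_b)=-x_b\otimes x_{2b-a}$ we get $\rev\circ\, c_i^T\circ\rev=c_{n-i}$. Now $\Sym_n$ is the sum of the products $c_{i_1}\cdots c_{i_l}$, taken over one reduced word for each permutation. This sum is unchanged if the words are reversed and each $i$ is replaced by $n-i$. Thus $\rev\circ\,\Sym_n^T\circ\rev=\Sym_n$, and $\im\Sym_n=(\ker\Sym_n^T)^\perp=(\rev J_n)^\perp$.
\end{proof}

\section{Double modules}

The following notion is that of a module over the Drinfeld double before any Nichols relations are imposed; compare \cite{PV}.

\begin{defn}
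A \emph{double module} is a Yetter--Drinfeld module $N$ over $G$ with linear operators $E_a,F_a$ \textup{($a\in A$)} which send $N_g$ to $N_{s_ag}$ and satisfy
\begin{gather}
s_bE_a=-E_{2b-a}s_b,\qquad s_bF_a=-F_{2b-a}s_b,\label{eq:equiv}\\
\sum_{a\in A}x_a\otimes(F_aE_b+E_bF_{2b-a})m=x_b\otimes m-|s_bm|\cdot x_b\otimes s_bm\label{eq:cross}
\end{gather}
for all $a,b\in A$ and $m\in N$.
\end{defn}

A double module is a $T$-module, with $x_a$ acting by $E_a$. We also define a truncated coaction $N\to(T/T_{\geq2})\otimes N$ by
\begin{equation}\label{eq:trunc}
m_{(-1)}\otimes m_{(0)}=|m|\otimes m+\sum_a x_a|F_am|\otimes F_am .
\end{equation}
The Yetter--Drinfeld condition reads
\begin{equation}\label{eq:YD}
h_{(1)}m_{(-1)}\otimes h_{(2)}m_{(0)}=(h_{(1)}m)_{(-1)}h_{(2)}\otimes(h_{(1)}m)_{(0)}.
\end{equation}
If it holds for $h$ and for $h'$, for all $m$, then applying it twice shows that it holds for $hh'$.

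\begin{lem}\label{lem:YD1}
In a double module, \eqref{eq:YD} holds modulo $T_{\geq2}\otimes N$ for all $h\in T$.
\end{lem}

\begin{proof}
It suffices to check generators. For $h\in G$ this follows from \eqref{eq:equiv}. Let $h=x_b$. In degree zero, \eqref{eq:YD} says that $|E_bm|=s_b|m|$. In degree one, every term has the form $v|m'|\otimes m'$ with $v\in V$. Dropping the factor $|m'|$, we obtain
\[
x_b\otimes m+\sum_as_b\cdot x_a\otimes E_bF_am=\sum_ax_a\otimes F_aE_bm+|s_bm|\cdot x_b\otimes s_bm,
\]
which is \eqref{eq:cross}.
\end{proof}

\begin{prop}\label{prop:commute}
Let $N$ be a double module with $J_{n-1}N=0$, where $n\geq2$. Let $w\in J_n$ have $G$-degree $g$. Then the operator $g^{-1}w$ on $N$ commutes with every $F_a$.
\end{prop}

\begin{proof}
Since $J$ is a coideal and $J_1=0$, we have $\Delta_{1,n-1}(w)\in T_1\otimes J_{n-1}$ and $\Delta_{n-1,1}(w)\in J_{n-1}KG\otimes T_1$. These terms do not contribute to \eqref{eq:YD} for $h=w$. By Lemma \ref{lem:YD1},
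\[
g\,m_{(-1)}\otimes wm_{(0)}=(wm)_{(-1)}\otimes(wm)_{(0)}
\]
modulo $T_{\geq2}\otimes N$. Put $Y=g^{-1}w$. Applying \eqref{eq:YD} to $h=g^{-1}$ and the vector $wm$ gives
\[
m_{(-1)}\otimes Ym_{(0)}=(Ym)_{(-1)}g^{-1}\otimes(Ym)_{(0)}.
\]
Take the part of degree one and send the group elements to $1$. The result is $\sum_ax_a\otimes YF_am=\sum_ax_a\otimes F_aYm$.
\end{proof}

The next statement is needed only from Section \ref{sec:tensor} on.

\begin{prop}\label{prop:coaction}
Let $N$ be a finite-dimensional double module. Assume that $J$ acts as zero both under $x_a\mapsto E_a$ and under $x_a\mapsto F_a$. Then \eqref{eq:trunc} extends to a coassociative map $N\to\prod_{n\geq0}H_n\otimes N$ which satisfies \eqref{eq:YD} for all $h\in H$. Its components have the form $m\mapsto\sum u|m'|\otimes m'$ with $u\in\B_n$.
\end{prop}

\begin{proof}
Put
\[
\delta^{(n)}(m)=\sum_{a_1,\dots,a_n}x_{a_1}\otimes\cdots\otimes x_{a_n}\otimes F_{a_n}\cdots F_{a_1}m .
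\]
These maps are morphisms of Yetter--Drinfeld modules over $G$, and they are coassociative for deconcatenation. By Lemma \ref{lem:rev} and the assumption on the $F_a$, we have $\delta^{(n)}(m)=\sum\Sym_n(u)\otimes m'$ for a unique element $\sum u\otimes m'\in\B_n\otimes N$. The elements $\sum u|m'|\otimes m'$ are the components of a coassociative map extending \eqref{eq:trunc}.

Let $\omega(h,m)$ be the difference of the two sides of \eqref{eq:YD}. It vanishes for $h\in G$, so it remains to treat $h=x_b$. Write $\gamma$ for the coaction. Coassociativity gives
\[
(\Delta\otimes\id)\,\omega(x_b,m)=s_bm_{(-1)}\otimes\omega(x_b,m_{(0)})+(\id\otimes\gamma)\,\omega(x_b,m).
\]
By Lemma \ref{lem:YD1}, $\omega(x_b,-)$ vanishes in degrees $0$ and $1$. Let $n\geq2$ and suppose that it vanishes in degree $n-1$. Then the right-hand side has no component in $H_1\otimes H_{n-1}\otimes N$. Since $\Delta_{1,n-1}$ is injective, $\omega(x_b,-)$ vanishes in degree $n$.
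\end{proof}

\section{Thick points over \texorpdfstring{$\Aff(5,4)$ and $\Aff(9,-1)$}{Aff(5,4) and Aff(9,-1)}}

\subsection{The construction}
If $p=5$, let $\tau\in K$ be a root of $t^2+t-1$. If $p=3$, let $\tau=-1$. In both cases $\tau\neq0$. Put
\[
\Lambda=K[\xi]/(\xi^2-\tau\xi+1),\qquad \lambda(\alpha+\beta\xi)=\beta\quad(\alpha,\beta\in K),\qquad [k]=\lambda(\xi^k).
\]
The polynomial $\xi^2-\tau\xi+1$ divides $1+\xi+\cdots+\xi^{p-1}$. Hence $\xi^p=1$, and $\xi^k$ and $[k]$ are defined for $k\in\FF_p$.

\begin{lem}\label{lem:Lambda}
Let $y\in\Lambda$ and $k\in\FF_p$.
\begin{enumerate}
\item $[0]=0$, $[1]=1$, $[2]=\tau$ and $[-k]=-[k]$. In particular, $[k]\neq0$ for $k\neq0$.
\item $\lambda(y\xi^k)-\lambda(y)\xi^{-k}=[k]\,y$.
\item Any two of the elements $\xi^k$, with distinct exponents, form a basis of $\Lambda$. If $y\neq0$, then $\lambda(y\xi^k)=0$ for at most one $k$.
\end{enumerate}
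\end{lem}

\begin{proof}
The sequences $\xi^k$ and $\xi^{-k}$ both satisfy $u_{k+1}=\tau u_k-u_{k-1}$. This gives (1), and it reduces (2) to $k=0,1$ and $y=1,\xi$, where it is immediate. By (1), $1$ and $\xi^k$ form a basis for $k\neq0$. Finally, the form $\lambda(yy')$ is non-degenerate, since its Gram determinant in the basis $1,\xi$ is $-1$.
\end{proof}

We define a space $N=\bigoplus_{i\in\ZZ}N^i$, whose summands we call \emph{layers}. The \emph{sign} of an even layer $N^i$ is $\eta=(-1)^{i/2}$. Put
\[
N^i=\bigoplus_{b\in A}Kn_b\quad(i\text{ odd}),\qquad
N^i=Ke_0\oplus\bigoplus_{d\in D_\eta}\Lambda e_d\quad(i\text{ even of sign }\eta).
\]
Each $\Lambda e_d$ is free of rank one over $\Lambda$, and we regard $K$ as a subring of $\Lambda$. By Lemma \ref{lem:D}(1), every layer has dimension $|A|$. It is a Yetter--Drinfeld module over $G$ with
\[
|n_b|=s_b,\quad |ye_d|=r_d,\qquad s_an_b=-n_{2a-b},\quad s_a(ye_d)=y\,\xi^{-4a\cdot d}e_{-d}.
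\]
Here $r_a=s_as_0$ acts by $n_b\mapsto n_{b+2a}$ and $ye_d\mapsto y\xi^{4a\cdot d}e_d$. A vector is called \emph{homogeneous} if it lies in one layer and has a $G$-degree.

For $i$ even of sign $\eta$, and $d\in D_\eta\cup\{0\}$, define
\begin{equation}\label{eq:EF}
\begin{aligned}
E_a&\colon N^{i-1}\to N^i, & n_{a-d}&\mapsto \xi^{2a\cdot d+d\cdot d}\,e_d,\\
E_a&\colon N^{i}\to N^{i+1}, & ye_d&\mapsto \lambda(y\,\xi^{-2a\cdot d-d\cdot d})\,n_{a-d},\\
F_a&\colon N^{i+1}\to N^i, & n_{a-d}&\mapsto -\eta\tau^{-1}\,\xi^{2a\cdot d-d\cdot d}\,e_d,\\
F_a&\colon N^{i}\to N^{i-1}, & ye_d&\mapsto \eta\tau^{-1}\,\lambda(y\,\xi^{-2a\cdot d+d\cdot d})\,n_{a-d}.
\end{aligned}
\end{equation}
In the first and third lines, $n_{a-d}$ is sent to zero if $d\in D_{-\eta}$. Since $\lambda(1)=0$, we have $E_ae_0=F_ae_0=0$. By Lemma \ref{lem:Lambda}(3),
\begin{equation}\label{eq:span}
\sum_aE_aN^i=N^{i+1},\qquad\sum_aF_aN^i=N^{i-1}\qquad(i\in\ZZ).
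\end{equation}

\begin{prop}\label{prop:double}
The space $N$ is a double module.
\end{prop}

\begin{proof}
The operators have the required $G$-degrees, because $s_as_{a-d}=r_d$ and $s_ar_d=s_{a-d}$. Both $s_bE_a$ and $-E_{2b-a}s_b$ act by
\[
n_{a-d}\mapsto\xi^{2a\cdot d-4b\cdot d+d\cdot d}e_{-d},\qquad
ye_d\mapsto-\lambda(y\xi^{-2a\cdot d-d\cdot d})\,n_{2b-a+d}.
\]
The same computation applies to $F_a$, so \eqref{eq:equiv} holds.

Fix $a,b\in A$, and put $t=b-a$ and $Q=F_aE_b+E_bF_{b+t}$. Equation \eqref{eq:cross} asks for
\begin{align}
Q\,n_{b-d}&=\delta_{t,0}\,n_{b-d}-\delta_{t,-2d}\,n_{b+d},\label{eq:odd}\\
Q(ye_d)&=\delta_{t,0}\,ye_d-\delta_{t,2d}\,y\xi^{-4b\cdot d}e_{-d}.\label{eq:even}
\end{align}

\medskip
\noindent\emph{Case I: odd layers.} Let $\eta$ be the sign of the next layer, so that the previous layer has sign $-\eta$. Put $d'=d+t$. Then $n_{b-d}=n_{(b+t)-d'}$ and $b-d'=a-d$. By \eqref{eq:EF},
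\begin{align*}
F_aE_b\,n_{b-d}&=\mathbf 1_{D_\eta}(d)\,\eta\tau^{-1}[2d\cdot d']\,n_{a-d},\\
E_bF_{b+t}\,n_{b-d}&=\mathbf 1_{D_{-\eta}}(d')\,\eta\tau^{-1}[-2d\cdot d']\,n_{a-d}.
\end{align*}
So the coefficient of $n_{a-d}$ in $Qn_{b-d}$ is
\[
\eta\tau^{-1}[2d\cdot d']\big(\mathbf 1_{D_\eta}(d)-\mathbf 1_{D_{-\eta}}(d')\big).
\]
It vanishes if $d$ or $d'$ is zero, and also if $d\cdot d=-d'\cdot d'$. Suppose that $d,d'\in D_{\eta'}$. Then the last factor is $\eta\eta'$. By Lemma \ref{lem:D}(2), $[2d\cdot d']$ equals $\pm\eta'\tau$ if $d'=\pm d$, and is zero otherwise. In all cases the coefficient is $\delta_{d',d}-\delta_{d',-d}$, which proves \eqref{eq:odd}.

\medskip
\noindent\emph{Case II: even layers.} Let the layer have sign $\eta$. For $d=0$ both sides of \eqref{eq:even} vanish, so let $d\in D_\eta$. Put
\[
d'=d-t,\qquad k=2d\cdot d',\qquad y'=y\,\xi^{-2b\cdot d-d\cdot d}.
\]
If $d'\in D_{-\eta}$, both sides of \eqref{eq:even} vanish again. Otherwise \eqref{eq:EF} gives
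\begin{align*}
F_aE_b(ye_d)&=-\eta\tau^{-1}\lambda(y')\,\xi^{-k}\,\xi^{2b\cdot d'+d'\cdot d'}e_{d'},\\
E_bF_{b+t}(ye_d)&=\eta\tau^{-1}\lambda(y'\xi^k)\,\xi^{2b\cdot d'+d'\cdot d'}e_{d'}.
\end{align*}
By Lemma \ref{lem:Lambda}(2),
\[
Q(ye_d)=\eta\tau^{-1}[2d\cdot d']\;y\,\xi^{2b\cdot(d'-d)+d'\cdot d'-d\cdot d}\,e_{d'}.
\]
By Lemma \ref{lem:D}(2), this is zero unless $d'=\pm d$. It equals $ye_d$ for $d'=d$ and $-y\xi^{-4b\cdot d}e_{-d}$ for $d'=-d$. This proves \eqref{eq:even}.
\end{proof}

\subsection{The relations of the Nichols algebra}

\begin{prop}\label{prop:JN}
The ideal $J$ acts as zero on $N$, both under $x_a\mapsto E_a$ and under $x_a\mapsto F_a$.
\end{prop}

\begin{proof}
We show that $J_nN=0$ by induction on $n$, starting from $J_1=0$. Let $w\in J_n$ have $G$-degree $g$, and let $Y=g^{-1}w$. By Proposition \ref{prop:commute}, $Y$ commutes with all $F_a$. It sends homogeneous vectors to homogeneous vectors, and it kills $e_0$ in every even layer.

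For a homogeneous vector $m$, let $\nu(m)$ be the number of $a\in A$ with $F_am\neq0$. By \eqref{eq:EF} and Lemma \ref{lem:Lambda}(3),
\[
\nu(n_b)=\frac{|A|+1}2,\qquad \nu(ye_d)\geq|A|-\frac{|A|}p\geq\frac{|A|+1}2\quad(y\neq0,\ d\neq0).
\]
On the other hand, $F_aYn_b=YF_an_b$, and $F_bn_b$ is a multiple of $e_0$. Therefore $\nu(Yn_b)\leq(|A|-1)/2$. It follows that $Yn_b$ is zero or a multiple of $e_0$, and so $YF_an_b=F_aYn_b=0$ for all $a$ and $b$. By \eqref{eq:span}, $Y$ vanishes on all even layers. Applying \eqref{eq:span} once more, it vanishes on the odd layers too. Hence $wN=0$.

For the second assertion, choose signs $\epsilon_i$ such that $\epsilon_i=-\eta\epsilon_{i-1}$ and $\epsilon_{i+1}=\eta\epsilon_i$ whenever $i$ is even of sign $\eta$. They satisfy $\epsilon_{i+4}=\epsilon_i$. Define bijections $\Theta\colon N^i\to N^{-i}$ by
\[
\Theta(n_b)=\epsilon_in_b,\qquad\Theta(ye_d)=\epsilon_i\,y\,\xi^{-2d\cdot d}e_d .
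\]
Then \eqref{eq:EF} shows that
\begin{equation}\label{eq:Theta}
\Theta E_a=\tau F_a\Theta .
\end{equation}
As $J$ is graded, the $F_a$ satisfy its relations as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
By Proposition \ref{prop:JN}, $\bigoplus_{i\geq0}N^i$ is a graded $\B$-module. All its components have dimension $|A|$, and it is generated in degree zero by \eqref{eq:span}.
\end{proof}

\section{Tensor products}\label{sec:tensor}

In this section and the next, $K$ is algebraically closed.

\subsection{A simple module}
Identify $N^{i+4}$ with $N^i$ for all $i$, and factor out the vectors $e_0$. The result is a double module $L$ of dimension $4|A|-2$, with layers indexed by $\ZZ/4$. Proposition \ref{prop:coaction} applies to it. No non-zero homogeneous vector of $L$ is killed by all the $E_a$.

\begin{lem}\label{lem:simple}
The operators $E_a$ generate the algebra $\End(L)$, and so do the operators $F_a$.
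\end{lem}

\begin{proof}
By \eqref{eq:Theta} it suffices to treat the $E_a$. Let $n_b$ lie in a layer which is followed by a layer of sign $\eta$, and put $d=a-b$. In $L$ we have
\begin{equation}\label{eq:two}
E_{a'}E_a\,n_b=\mathbf 1_{D_\eta}(d)\,[2d\cdot(a-a')]\,n_{b+a'-a}.
\end{equation}
For $t\neq0$ there is $d\in D_\eta$ with $d\cdot t\neq0$. So $n_b$ can be sent to a non-zero multiple of $n_{b+t}$ in the next odd layer. Repeating this, any odd basis vector is sent to a non-zero multiple of any other by a monomial.

Next let $m$ be a homogeneous vector whose layer or $G$-degree differs from that of $n_b$. We claim that some product $E_{a'}E_a$ kills $m$ but not $n_b$. Suppose first that $m=n_{b'}$, in a layer followed by one of sign $\eta'$. By Lemma \ref{lem:D}(3), there is $a$ with $a-b\in D_\eta$ and $a-b'\notin D_{\eta'}$. Then choose $a'$ so that \eqref{eq:two} is non-zero. Suppose now that $m$ lies in an even layer. Take any $a$ with $d=a-b\in D_\eta$. Then $E_am$ is a multiple of some $n_{b'}$, in a layer followed by one of sign $\eta'$. We need $d\cdot(a-a')\neq0$ and $a'-b'\notin D_{\eta'}$. This excludes at most $|A|/p+(|A|-1)/2<|A|$ values of $a'$, and the claim follows.

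Monomials preserve the property of having different layers or $G$-degrees. Applying the claim repeatedly, we find a monomial which kills every homogeneous component of $L$ except $Kn_b$, and sends $n_b$ to a non-zero multiple of an odd basis vector. Hence our algebra contains all matrix units between odd basis vectors. The images of the $E_a$ span the even layers, and the $E_a$ have no common kernel. Multiplying the matrix units by the $E_a$ on both sides therefore gives all of $\End(L)$.
\end{proof}

\subsection{The $R$-matrix}
Replacing $E_a$ by $zE_a$ and $F_a$ by $z^{-1}F_a$ gives a double module $L(z)$. The component of degree $n$ of its coaction is that of $L$ multiplied by $z^{-n}$. The usual formula $m\otimes m'\mapsto m_{(-1)}m'\otimes m_{(0)}$ for the braiding defines a map from $L(z_1)\otimes L(z_2)$ to $L(z_2)\otimes L(z_1)$. It is a power series $\RR(z)\in\End(L\otimes L)[[z]]$ in $z=z_2/z_1$, and $\RR(z)=c+z\RR'+\cdots$ with
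\begin{equation}\label{eq:Rprime}
c(m\otimes m')=|m|m'\otimes m,\qquad \RR'(m\otimes m')=\sum_aE_a|F_am|m'\otimes F_am .
\end{equation}
As for any Yetter--Drinfeld modules, \eqref{eq:YD} for the first factor shows that $\RR$ is $H$-linear, and \eqref{eq:YD} for the second factor shows that it is $H$-colinear. Each power of $z$ involves only finite sums. In particular, $\RR$ commutes with $G$, and
\begin{equation}\label{eq:inter}
\begin{aligned}
\RR(z)\,(E_a\otimes1+z\,s_a\otimes E_a)&=(z\,E_a\otimes1+s_a\otimes E_a)\,\RR(z),\\
(\id\otimes\RR(z))\,(z\delta'+\delta'')&=(\delta'+z\delta'')\,\RR(z),
\end{aligned}
\end{equation}
where
\[
\delta'(m\otimes m')=\sum_ax_a\otimes F_am\otimes m',\qquad
\delta''(m\otimes m')=\sum_a|m|\cdot x_a\otimes m\otimes F_am'.
\]

\begin{prop}\label{prop:rational}
There is $f\in1+zK[[z]]$ such that $\widetilde\RR=f\RR$ is a polynomial in $z$. Its degree $\ell$ is positive, and its top coefficient is $\kappa c^{-1}$ for some $\kappa\in K^\times$.
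\end{prop}

\begin{proof}
Suppose that $Z\in\End(L\otimes L)$ commutes with all $E_a\otimes1$ and satisfies $(\id\otimes Z)\delta''=\delta''Z$. By Lemma \ref{lem:simple}, the first condition gives $Z=1\otimes Z'$. The second says that $Z'$ commutes with all $F_a$. So $Z$ is a scalar.

Regard \eqref{eq:inter} as a linear system over $K((z))$. The lowest coefficient $Y$ of a non-zero solution satisfies
\[
Y(E_a\otimes1)=(s_a\otimes E_a)Y,\qquad(\id\otimes Y)\delta''=\delta'Y.
\]
So does $c$, and hence $c^{-1}Y$ is a scalar by the first paragraph. Subtracting multiples of $z^j\RR$ successively, we see that all solutions lie in $K((z))\RR$. The system is defined over $K(z)$, so it has a non-zero polynomial solution, which we normalize to have constant term $c$. This gives $f$.

The top coefficient $Y$ of $\widetilde\RR$ satisfies $Y(s_a\otimes E_a)=(E_a\otimes1)Y$ and $(\id\otimes Y)\delta'=\delta''Y$. Hence $Yc$ is a scalar. Finally $\ell\geq1$, because $\RR'$ is not a multiple of $c$.
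\end{proof}

The action on $L(z_1)\otimes\cdots\otimes L(z_k)$ is given by the homomorphism
\[
\rho_k\colon\B\to\End(L^{\otimes k})[z_1,\dots,z_k],\qquad
x_a\mapsto\sum_{i=1}^kz_i\;s_a^{\otimes(i-1)}\otimes E_a\otimes1^{\otimes(k-i)}.
\]
It sends $\B_n$ to homogeneous polynomials of degree $n$.

\begin{lem}\label{lem:faithful}
If $k\geq n$, then $\rho_k$ is injective on $\B_n$.
\end{lem}

\begin{proof}
Setting $z_{n+1}=\cdots=z_k=0$, we may assume that $k=n$. Let $u\in\B_n$ and write $\Sym_n(u)=\sum\alpha_{a_1\dots a_n}x_{a_1}\otimes\cdots\otimes x_{a_n}$. The coefficient of $z_1\cdots z_n$ in $\rho_n(u)$ is
\[
\sum\alpha_{a_1\dots a_n}\;E_{a_1}s_{a_2}\cdots s_{a_n}\otimes E_{a_2}s_{a_3}\cdots s_{a_n}\otimes\cdots\otimes E_{a_n}.
\]
The $E_a$ are linearly independent, since they shift $G$-degrees differently. Reading the tensor factors from right to left, we see that the displayed tensors are linearly independent. So $\rho_n(u)=0$ forces $\Sym_n(u)=0$.
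\end{proof}

\section{Growth and simple modules}\label{sec:growth}

We write $c_i$ and $\RR_i$ for $c$ and $\RR$ acting in positions $i,i+1$ of a tensor power of $L$.

\subsection{The upper bound}
The proof of the next lemma is the usual count of Hurwitz orbits; compare \cite[Lemma 2.1]{HMV}.

\begin{lem}\label{lem:commutant}
Let $K=\mathbb C$ and $r=(\dim L)^2$. The commutant of $c_1,\dots,c_{j-1}$ in $\End(L^{\otimes j})$ has dimension at most $(j+1)^r$.
\end{lem}

\begin{proof}
Here $\Lambda\cong\mathbb C\times\mathbb C$. So $L$ has a homogeneous basis $\Sigma$ which $G$ permutes up to scalars, and the $c_i$ are monomial matrices. A matrix commuting with them is determined by one entry from each orbit of the braid group on $(\Sigma\times\Sigma)^j$.

Enumerate $\Sigma\times\Sigma=\{y_1,\dots,y_r\}$. The generator $c_i$ moves the letter in position $i$ to position $i+1$ without changing it. So any letter of a word can be moved to the right end. In a given orbit, choose a word ending in the largest possible number of letters $y_1$. Then $y_1$ occurs in no word of the orbit of the remaining prefix. Continuing with $y_2$ and so on, we reach a word $y_r^{k_r}\cdots y_1^{k_1}$. There are at most $(j+1)^r$ such words.
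\end{proof}

\begin{prop}\label{prop:upper}
There is a constant $C$ such that $\dim\B_n\leq e^{C\sqrt n}$ for all $n$ and all fields.
\end{prop}

\begin{proof}
The symmetrizer $\Sym_n$ is an integer matrix, and its rank can only drop modulo a prime. So we may assume that $K=\mathbb C$.

Order the Laurent monomials lexicographically, with $z_1>\cdots>z_n$. Let $0\neq u\in\B_n$, and let $z^\mu Y$ be the leading term of $P=\rho_n(u)$, which is non-zero by Lemma \ref{lem:faithful}. Let $\sigma_i$ exchange $z_i$ and $z_{i+1}$. By $H$-linearity,
\[
\widetilde\RR_i(z_{i+1}/z_i)\,P=\sigma_i(P)\,\widetilde\RR_i(z_{i+1}/z_i).
\]
The leading term of $\widetilde\RR_i(z_{i+1}/z_i)$ is the invertible matrix $c_i$. Hence the leading term of $\sigma_i(P)$ is $z^\mu c_iYc_i^{-1}$. In particular $z^{\sigma_i\mu}$ occurs in $P$, which forces $\mu_i\geq\mu_{i+1}$. Moreover, if $\mu_i=\mu_{i+1}$, then $c_iYc_i^{-1}=Y$.

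Thus $\mu$ is a partition of $n$. Let $m_j$ be the number of its entries equal to $j$. Then $Y$ lies in a tensor product of the commutants of Lemma \ref{lem:commutant}, and so
\[
\dim\B_n\leq(n+1)^r\sum_{\mu\vdash n}\ \prod_{j\geq1}(m_j+1)^r.
\]
Put $M=2^r$. By convexity $(1+1/m)^r\leq1+(M-1)/m$ for $m\geq1$, and therefore $(m+1)^r\leq\binom{m+M-1}{m}$. So the sum above is at most the coefficient of $t^n$ in $\prod_{j\geq1}(1-t^j)^{-M}$. For $t=e^{-s}$ this product is at most $e^{M\pi^2/6s}$. Taking $s=n^{-1/2}$ gives the claim.
\end{proof}

\subsection{The lower bound}
Fix $k\geq1$ and substitute $z_j=\varepsilon^j$, where $\varepsilon$ is an indeterminate. Let $U_n$ be the $K(\varepsilon)$-span of $\rho_k(\B_{\leq n})$. Let $\AL_n\subseteq\End(L^{\otimes k})$ be the space of values at $\varepsilon=0$ of those elements of $U_n$ which are regular there. Then
\begin{equation}\label{eq:limit}
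\dim_K\AL_n\leq\dim_{K(\varepsilon)}U_n\leq\dim_K\B_{\leq n},\qquad\AL_n\AL_{n'}\subseteq\AL_{n+n'}.
\end{equation}
The next lemma shows that each single tensor factor can be reached in a degree which is linear in $k$.

\begin{lem}\label{lem:local}
Let $1\leq i\leq k$ and $a\in A$, and let $m_1,\dots,m_{i-1}\in L$ be homogeneous. There are $O\in\AL_{\ell k}$ and $g\in G$ such that
\[
O(m_1\otimes\cdots\otimes m_{i-1}\otimes w)=gm_1\otimes\cdots\otimes gm_{i-1}\otimes(E_a\otimes1^{\otimes(k-i)})w
\]
for all $w\in L^{\otimes(k-i+1)}$. Moreover, on all of $L^{\otimes k}$ the operator $O$ raises the layer of the $i$-th factor by one and preserves the layers of the other factors.
\end{lem}

\begin{proof}
Fix an even layer of $L$, of sign $\eta$, and choose $b$ with $a-b\in D_\eta$. Let $\phi\in L^*$ be the coordinate function of the vector $n_b$ in the preceding layer, and put $g=s_b$. Let $m$ be a homogeneous vector of the even layer, to be chosen below.

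By Proposition \ref{prop:coaction}, $\phi(m_{(0)})m_{(-1)}=\sum_nu_ng$ with $u_n\in\B_n$. By coassociativity, we have an equality of operators on $L^{\otimes k}$:
\[
(\id\otimes\phi)\,\RR_k(z_ky)\cdots\RR_1(z_1y)\,(m\otimes-)=\sum_{n\geq0}y^n\rho_k(u_n)\,g .
\]
Here $y$ is an indeterminate and $g$ acts diagonally. Multiply both sides by $\prod_jf(z_jy)$. On the left, each $\RR$ is replaced by $\widetilde\RR$, so we get a polynomial in $y$ of degree at most $\ell k$. The right-hand side shows that all its coefficients lie in $U_{\ell k}\,g$.

Now put $y=v\varepsilon^{-i}$, so that $z_jy=v\varepsilon^{j-i}$, and multiply by $\varepsilon^{\ell i(i-1)/2}$. By Proposition \ref{prop:rational}, the result is regular at $\varepsilon=0$, with value
\[
(\kappa v^\ell)^{i-1}\,(\id\otimes\phi)\,c_k\cdots c_{i+1}\,\widetilde\RR_i(v)\,c_{i-1}^{-1}\cdots c_1^{-1}\,(m\otimes-).
\]
The coefficient of $v$ in $\widetilde\RR(v)$ is $\RR'$ plus a multiple of $c$. That multiple does not contribute, since $\phi$ vanishes on the layer of $m$. Extracting the coefficient of $v^{\ell(i-1)+1}$, we find that
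\[
O=(\id\otimes\phi)\,c_k\cdots c_{i+1}\,\RR'_i\,c_{i-1}^{-1}\cdots c_1^{-1}\,(m\otimes-)\circ g^{-1}
\]
belongs to $\AL_{\ell k}$. It changes the layers as claimed.

Let $m_i,\dots,m_k$ be arbitrary. Recall that $c^{-1}(m\otimes m')=m'\otimes|m'|^{-1}m$, that $g=g^{-1}$, and that $\phi$ is supported in $G$-degree $g$. Using \eqref{eq:Rprime}, we obtain
\[
O(m_1\otimes\cdots\otimes m_k)=\sum_{a'}\phi(F_{a'}hm)\;gm_1\otimes\cdots\otimes gm_{i-1}\otimes E_{a'}m_i\otimes m_{i+1}\otimes\cdots\otimes m_k,
\]
where $h=|gm_{i-1}|^{-1}\cdots|gm_1|^{-1}$. Finally, choose $m$ such that $hm\in\Lambda e_{a-b}$ and $F_ahm=n_b$. Then $\phi(F_{a'}hm)=\delta_{a',a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We may extend scalars to an algebraically closed field. The upper bound follows from Proposition \ref{prop:upper}.

For the lower bound, let $S\subseteq\{1,\dots,k\}$. Start with a tensor product of non-zero homogeneous vectors. For each $i\in S$ in turn, apply an operator from Lemma \ref{lem:local}, choosing $a$ so that $E_a$ does not kill the current $i$-th factor. The product of these operators is a non-zero element of $\AL_{\ell k^2}$. It raises the layers of the factors in $S$ by one and preserves the others. Distinct subsets thus give linearly independent operators. By \eqref{eq:limit},
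\[
\dim\B_{\leq\ell k^2}\geq2^k
\]
for all $k$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Let $\AL=\bigcup_n\AL_n$. We show by induction on $i$ that this algebra contains $\End(L^{\otimes i})\otimes1$. The case $i=0$ is clear. For the step, take $O$ from Lemma \ref{lem:local} with $m_1,\dots,m_{i-1}$ non-zero. Multiplying $O$ on both sides by operators of rank one on the first $i-1$ factors, we get $\End(L^{\otimes(i-1)})\otimes E_a\otimes1\subseteq\AL$ for every $a$. Lemma \ref{lem:simple} completes the step.

So $\AL=\End(L^{\otimes k})$. By \eqref{eq:limit}, there are $(\dim L)^{2k}$ elements of $\B$ whose images under $\rho_k$ are linearly independent over $K(z_1,\dots,z_k)$. Hence $L(z_1)\otimes\cdots\otimes L(z_k)$ is a simple $\B$-module for all $(z_1,\dots,z_k)$ in a dense open subset of $K^k$. This proves (1).

Let $u,u'\in\B$ be non-zero and take $k$ at least as large as their degrees. By Lemma \ref{lem:faithful}, the polynomials $\rho_k(u)$ and $\rho_k(u')$ are non-zero. So both elements act non-trivially on one of the simple modules $M$ just found. It follows that $u\B u'\neq0$ and that $u$ is not in the Jacobson radical. An algebra with simple modules of unbounded finite dimension satisfies no polynomial identity, so (3) holds.

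Finally, the direct sum $\bigoplus_{n\geq0}M$ is a graded $\B$-module, where $x_a$ acts as on $M$ and raises the degree by one. It is generated in degree zero because $VM=M$. It is therefore a thick point module on which $u$ acts non-trivially, and (2) follows.
\end{proof}

\section{Larger racks}

\begin{proof}[Proof of Corollary \ref{cor:large}]
A surjective map of braided vector spaces commutes with the symmetrizers. It therefore induces a graded surjection of Nichols algebras. By Theorems \ref{thm:points}--\ref{thm:separate}, it suffices to find such a map onto the space $V$ of one of our two racks.

In case (1), let $X\subseteq Y$ be the subrack, and let $\pi$ be the projection which kills $x_y$ for $y\notin X$. If $a\in X$ and $y\notin X$, then $a\triangleright y\notin X$. So $\pi\otimes\pi$ commutes with the braidings.

In case (2), the group $G=\langle s,t\rangle$ is dihedral of order ten. Let $W'$ be the sum of the components of $W$ indexed by its five reflections. As in case (1), the projection $W\to W'$ commutes with the braidings. As a Yetter--Drinfeld module over $G$, the space $W'$ is induced from the $\langle s\rangle$-module $W_s$. By assumption, $W_s$ has a one-dimensional quotient on which $s$ acts by $-1$. Inducing this quotient gives a surjection $W'\to V$.
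\end{proof}

\begin{exa}
Corollary \ref{cor:large} applies in the following situations, in every characteristic.
\begin{enumerate}
\item Every rack $\Aff(A',-1)$ with the cocycle $-1$, where the finite abelian group $A'$ has a subgroup isomorphic to $\ZZ/5$ or $(\ZZ/3)^2$.
\item Every class of involutions of $\mathbb S_n$ having at least two transpositions and a fixed point, with any cocycle module $W$ on which $s$ acts on $W_s$ by $-1$. Indeed, the product of $(25)(34)$ and $(12)(35)$ has order five. The same holds for the involutions of $\mathbb A_5$.
\item The Nichols algebras attached in \cite{MS,Bazlov} to the Coxeter groups of types $H_3$, $H_4$ and $I_2(5m)$. Their quadratic covers, which are the analogues of the Fomin--Kirillov algebras for these groups, therefore have thick point modules of width five as well.
\end{enumerate}
\end{exa}

The proof of Proposition \ref{prop:double} depends on Lemma \ref{lem:D}(1) and (2), which have no counterpart for $\FF_p$ with $p\geq7$. We are left with two questions. The second is the untruncated form of \cite[Problem 7.3]{GVV}.

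\begin{prob}
Does $\B(\Aff(p,-1),-1)$ have a thick point module for some prime $p\geq7$?
\end{prob}

\begin{prob}
Does the Fomin--Kirillov algebra on six vertices have a thick point module?
\end{prob}

\end{document}
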